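\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\title[Gaps between Romanoff numbers: a short proof]
{Large gaps between Romanoff numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Romanoff showed in 1934 that the sums of a prime and a power of two
make up a positive proportion of the integers. Improving a result of
Kalmynin and Konyagin, Radomskii recently proved that $[1,X]$
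nevertheless contains $\gg\log\log X$ consecutive integers that are not
such sums. We give a short, self-contained proof of his theorem. We cut
off the sieve weight linearly and evaluate it on independent random
variables which, after conditioning, reproduce exactly the divisibility
of the shifted integers by primes. As a result, no exponential moments
and no off-diagonal terms occur. The same proof covers $p+a^n$ for any
fixed base $a\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Romanoff number} is an element of the set
\[
 \cR=\{p+2^n:\ p\text{ prime},\ n=1,2,\ldots\}.
\]
For real $X\ge1$, let $G_{\cR}(X)$ be the largest number of consecutive
integers in $[1,X]$ that all lie outside $\cR$.

Sums of this kind were considered by de Polignac~\cite{Polignac} in
1849. By a theorem of Romanoff~\cite{Romanoff}, the lower density of
$\cR$ is positive. In the opposite direction, Erd\H{o}s~\cite{Erdos}
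showed that $\cR$ misses an entire progression of odd numbers. Long
intervals missed by $\cR$ were studied by Kalmynin and
Konyagin~\cite{KK}, who obtained
\[
 G_{\cR}(X)\gg\frac{\log\log X}{\log\log\log X}.
\]

Radomskii~\cite[Theorem~1.1 and Corollary~1.1]{R1} removed the
denominator by adapting a sieve weight from OpenAI's work on long gaps
between primes~\cite{LG}. In~\cite{R2} he applied the same key lemma to
additive complements of the primes. Our purpose is to give a simpler
proof of the results of~\cite{R1}.

\begin{theorem}[Radomskii]\label{thm:main}
For suitable absolute constants $c>0$ and $X_0>0$, we have
\[
 G_{\cR}(X)\ge\lfloor c\log\log X\rfloor
 \qquad\text{for all real }X\ge X_0.
\]
\end{theorem}

\begin{corollary}[Radomskii]\label{cor:base}
Given an integer $a\ge2$, define $\cR_a$ and $G_{\cR_a}$ as above, with
$a^n$ in place of $2^n$. Then
$G_{\cR_a}(X)\ge\lfloor c\log\log X\rfloor$ as soon as $X$ is large in
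terms of $a$.
\end{corollary}

The difficulty is to make $k\asymp\log X$ linear forms composite at the
same time (Lemma~\ref{lem:translate}). From the construction
of~\cite{LG}, as presented in~\cite{R1}, we keep the coefficients
$-1/(B\log d)$ and the comparison of a square $R^2$ with $k$ squares
$R_i^2$, each obtained by freezing one form. The exclusion of primes
dividing differences of shifts, and the deduction in
Section~\ref{sec:main}, come from~\cite{R1}. We simplify the proof of the
lemma by two changes.

First, the sharp restriction $d_1\cdots d_k\le D$ on the divisors in $R$
is replaced by a factor that decreases linearly in
$\log(d_1\cdots d_k)$, and the range of sieving primes is shortened.
Freezing a form then produces a uniformly small factor in every
coefficient, while the lower bound for $R^2$ needs only one exact first
moment. This removes both applications of Rankin's trick in~\cite{R1},
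together with all the estimates for divisor sums twisted by $d^\gamma$.

Second, we compute with independent random variables instead of residue
classes. The terms of $R$ become exactly orthogonal, and the $d_i$ need
not be coprime. The analysis of off-diagonal terms and the corrections
for coprimality in~\cite{R1} are replaced by a single union bound. Only
two divisor sums remain to be estimated, each from one side.

Both devices have precedents. Linear cutoffs are familiar from Selberg's
sieve and from the work of Goldston and Y\i ld\i r\i m~\cite{GY}. A smooth
cutoff and local denominators like our $p-k$ occur in Maynard's
weights~\cite[\S7]{Maynard}. Independent models for divisibility go back
to Kubilius~\cite{Kubilius}, and recovering a dependent law by
conditioning is a standard tool in combinatorial probability;
see~\cite{AT}.

\section{Notation}

Throughout, $p$ is a prime, divisors are positive, $(r,s)$ is the
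greatest common divisor, and $\varphi$ is Euler's function. We write $\E$
for expectation, $\ind_{\cC}$ for the indicator of an event $\cC$, and
$\overline{\cC}$ for its complement. Constants implied by $\ll$ and $\gg$
are absolute.

We quote only two classical estimates
\cite[Theorems~328 and~429]{HW}:
\begin{equation}\label{eq:classical}
 \frac{\varphi(n)}n\gg\frac1{\log\log n}\quad(n\ge3),
 \qquad
 \prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}\ll\log y\quad(y\ge2).
\end{equation}

\section{A lemma on translates}\label{sec:lemma}

\begin{lemma}\label{lem:translate}
The following holds for some absolute constant $\eta>0$ and all
sufficiently large $x$. If $k\le\eta x$, and if $Q$ and
$s_1<\cdots<s_k$ are positive integers not exceeding $e^{2x}$, then for
some integer $t\in[1,e^x]$ each of the numbers $Qt+s_1,\ldots,Qt+s_k$ has
a prime factor not exceeding
\[
 y=\exp(x^{1/5}).
\]
\end{lemma}

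\begin{remark}
The corresponding lemma of~\cite{R1} uses primes up to
$\exp(x/(\log x)^5)$. Our smaller $y$ is what makes the linear cutoff
effective in~\eqref{eq:frozen}. It costs only a constant factor, because
the bound~\eqref{eq:B} needs no more than $\log\log y\gg\log x$.
\end{remark}

\begin{proof}
The case $k=0$ is trivial, and we shall take $\eta\le1$, so let
$1\le k\le x$. Set
\[
 D=e^{x/7},\qquad
 W=\lfloor x^3\rfloor!\;Q\prod_{i<j}(s_j-s_i),\qquad
 P=\prod_{\substack{p\le y\\p\nmid W}}p.
\]
If $p\mid P$, then $p>x^3\ge2k$, and the congruences
$Qt+s_i\equiv0\pmod p$, $1\le i\le k$, determine $k$ distinct classes of
$t$ modulo $p$. For $d\mid P$ put
\[
 h(d)=\prod_{p\mid d}\frac1{p-k}.
\]
Note that $1/(p-1)\le h(p)\le2/p$.

\medskip\noindent\textit{Two divisor sums.}
By~\eqref{eq:classical},
\begin{equation}\label{eq:V}
 V:=\sum_{d\mid P}h(d)\le\prod_{p\le y}\Bigl(1+\frac2p\Bigr)
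 \ll(\log y)^2=x^{2/5}.
\end{equation}
We also claim that
\begin{equation}\label{eq:B}
 B:=\sum_{\substack{d\mid P\\d>1}}\frac{h(d)}{\log d}\gg1.
\end{equation}
Let $\rho=\varphi(W)/W$. Since $\log W\ll x^4$,
\eqref{eq:classical} gives $\rho\gg1/\log x$. For $0\le v\le\log y$ we
have the standard inequalities (compare~\cite{LR})
\[
 M(v):=\sum_{\substack{d\mid P\\d\le e^v}}h(d)
 \ge\sum_{\substack{n\le e^v\\(n,W)=1}}\frac1n
 \ge\rho\sum_{n\le e^v}\frac1n\ge\rho v.
\]
The first holds because the reciprocals of the integers having the same
prime factors as $d$ add up to $1/\varphi(d)\le h(d)$. The second holds
because the reciprocals of the integers composed of primes dividing $W$
add up to $1/\rho$. Writing $1/\log d=\int_{\log d}^\infty v^{-2}\,dv$,
we get
\[
 B=\int_0^\infty\frac{M(v)-1}{v^2}\,dv
 \ge\int_{2/\rho}^{\log y}\frac{\rho}{2v}\,dv
 =\frac\rho2\log\frac{\rho x^{1/5}}2\gg1,
\]
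which is~\eqref{eq:B}. As $\log D=x/7$, we can now fix the absolute
constant $\eta\in(0,1]$ so that $k\le\eta x$ implies
\begin{equation}\label{eq:k}
 k\le\tfrac14B\log D.
\end{equation}

\medskip\noindent\textit{The weight.}
Put $\alpha(1)=1$, and $\alpha(d)=-1/(B\log d)$ for the divisors $d>1$ of
$P$. These divisors exceed $x^3$, so by~\eqref{eq:B}, for large $x$, the
numbers $|\alpha(d)|$ are at most $1$ and decrease as $d$ increases. The
definition of $B$ gives
\begin{equation}\label{eq:alpha}
 \sum_{d\mid P}\alpha(d)h(d)=0,\qquad
 \sum_{d\mid P}\alpha(d)^2h(d)\log d=\frac1B.
\end{equation}
Let
\[
 A=\sum_{d\mid P}\alpha(d)^2h(d)\ge1,\qquad
 \chi(n)=\max\Bigl(0,\,1-\frac{\log n}{\log D}\Bigr).
\]
Take variables $\psi_{i,p}$, for $1\le i\le k$ and $p\mid P$, and write
$\psi_{i,d}=\prod_{p\mid d}\psi_{i,p}$. With $\bm d=(d_1,\ldots,d_k)$
running over all $k$-tuples of divisors of $P$, define the polynomial
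\begin{equation}\label{eq:R}
 R=\sum_{\bm d}\chi(d_1\cdots d_k)\prod_{i=1}^k\alpha(d_i)\psi_{i,d_i}.
\end{equation}
Let $R_i$ be the result of substituting $\psi_{i,p}=h(p)$ in $R$ for all
$p\mid P$, and let
\[
 \Phi=R^2-\sum_{i=1}^kR_i^2.
\]
To an integer $t$ we attach the point $\psi(t)$ with coordinates
\[
 \psi_{i,p}(t)=
 \begin{cases}
  -1,&p\mid Qt+s_i,\\
  h(p),&p\nmid Qt+s_i.
 \end{cases}
\]
If $(Qt+s_i,P)=1$ for some $i$, then $R$ and $R_i$ agree at $\psi(t)$,
and so $\Phi(\psi(t))\le0$. It is therefore enough to find an integer
$t\in[1,e^x]$ with $\Phi(\psi(t))>0$.

\medskip\noindent\textit{Mean squares at a random point.}
Give the variables independent random values, $\psi_{i,p}$ being $-1$
with probability $1/(p-k+1)$ and $h(p)$ otherwise. Then
$\E\psi_{i,p}=0$ and $\E\psi_{i,p}^2=h(p)$. Hence, for any real
coefficients $c_{\bm d}$,
\begin{equation}\label{eq:parseval}
 \E\Bigl(\sum_{\bm d}c_{\bm d}\prod_{i=1}^k\psi_{i,d_i}\Bigr)^2
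 =\sum_{\bm d}c_{\bm d}^2\prod_{i=1}^kh(d_i).
\end{equation}
Apply this to $R$. The inequality $\chi(n)^2\ge1-2\log n/\log D$,
followed by \eqref{eq:alpha} and~\eqref{eq:k}, gives
\begin{equation}\label{eq:mass}
 \E R^2\ge\sum_{\bm d}\Bigl(1-2\sum_{j=1}^k\frac{\log d_j}{\log D}\Bigr)
       \prod_{i=1}^k\alpha(d_i)^2h(d_i)
 =A^k-\frac{2kA^{k-1}}{B\log D}\ge\frac{A^k}2.
\end{equation}

In $R_k$, the coefficient of $\prod_{i<k}\psi_{i,d_i}$ is
$\varepsilon(d_1\cdots d_{k-1})\prod_{i<k}\alpha(d_i)$, where,
by~\eqref{eq:alpha},
\[
 \varepsilon(n)=\sum_{d\mid P}\alpha(d)h(d)\chi(nd)
 =\sum_{d\mid P}\alpha(d)h(d)\bigl(\chi(nd)-\chi(n)\bigr).
\]
Now $|\chi(nd)-\chi(n)|\le\log d/\log D$ and $|\alpha(d)|\log d\le1/B$.
Thus \eqref{eq:V} and~\eqref{eq:B} give
\[
 |\varepsilon(n)|\le\frac V{B\log D}\ll x^{-3/5}
 \qquad\text{for every }n\ge1.
\]
By~\eqref{eq:parseval} and the symmetry of $R$,
\begin{equation}\label{eq:frozen}
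 \sum_{i=1}^k\E R_i^2\ll kx^{-6/5}A^{k-1}\le x^{-1/5}A^k.
\end{equation}

\medskip\noindent\textit{Conditioning.}
Let $\cC$ be the event that $\psi_{i,p}=\psi_{j,p}=-1$ for some
$p\mid P$ and some $i<j$. For given $p,i,j$, this has probability at most
$4/p^2$. When these two values are substituted in $R$, the monomial
indexed by a tuple $\bm d$ with $p\nmid d_id_j$ collects four terms
of~\eqref{eq:R}: those with $i$th entry $d_i$ or $pd_i$ and $j$th entry
$d_j$ or $pd_j$. Since $0\le\chi\le1$ and $|\alpha|$ is decreasing, its
coefficient is at most $4\prod_{\ell}|\alpha(d_\ell)|$ in absolute value.
By independence and~\eqref{eq:parseval}, the conditional mean of $R^2$ is
then at most $16A^k$. Summing over $p,i,j$, we obtain
\begin{equation}\label{eq:collision}
 \E(R^2\ind_{\cC})\ll k^2A^k\sum_{p>x^3}\frac1{p^2}\ll\frac{A^k}x.
\end{equation}
For large $x$, it follows from \eqref{eq:mass}--\eqref{eq:collision} that
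\[
 \E(\Phi\ind_{\overline{\cC}})
 \ge\E R^2-\E(R^2\ind_{\cC})-\sum_{i=1}^k\E R_i^2
 \ge\frac{A^k}4\ge\frac14.
\]

Conditionally on $\overline{\cC}$, the vectors
$(\psi_{1,p},\ldots,\psi_{k,p})$ for different $p$ are still independent,
and each has $k+1$ possible values. The value with no entry $-1$ is $p-k$
times as likely as each of the $k$ values with one entry $-1$. So the
former has probability $(p-k)/p$, and each of the latter has probability
$1/p$. By the Chinese remainder theorem, this is exactly the law of
$\psi(t)$ for $t$ uniform modulo $P$. Therefore
\begin{equation}\label{eq:period}
 \frac1P\sum_{t=1}^P\Phi(\psi(t))=\E(\Phi\mid\overline{\cC})\ge\frac14.
\end{equation}

\medskip\noindent\textit{Passing to a short interval.}
A nonzero term of~\eqref{eq:R} has $n=d_1\cdots d_k\le D$, and all prime
factors of $n$ exceed $k$. If there are $r$ of them, counted with
multiplicity, then at most $k^r\le n$ tuples have product $n$. Hence $R$
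has at most $D^2$ nonzero terms. Evaluated at $\psi(t)$, each term is
bounded by $1$ in absolute value and has a period in $t$ that divides $P$
and is at most $D$. This remains true after the substitution defining
$R_i$ is made in each term.

Consequently $\Phi(\psi(t))$ is a sum of at most $(k+1)D^4$ functions
bounded by $1$ in absolute value, each with a period that divides $P$ and
is at most $D^2$. Let $T=\lfloor e^x\rfloor$. The sum of such a function
over $1\le t\le T$ differs from $T$ times its mean by at most $2D^2$.
Since $D^6=e^{6x/7}$, \eqref{eq:period} gives
\[
 \sum_{t=1}^T\Phi(\psi(t))\ge\frac T4-2(k+1)D^6>0
\]
for large $x$. Some term on the left is therefore positive, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=\eta/12$. For large $X$, set
\[
 x=\tfrac12\log X,\qquad Q=\lfloor\sqrt x\rfloor!,\qquad
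 H=\lfloor c\log\log X\rfloor,
\]
and let $U=2^m$ be the power of two with $X/4<U\le X/2$. Then $m\le3x$,
$H\le2c\log x$, and
\[
 \frac{\varphi(Q)}Q=\prod_{p\le\sqrt x}\Bigl(1-\frac1p\Bigr)
 \le\Bigl(\sum_{n\le\sqrt x}\frac1n\Bigr)^{-1}\le\frac2{\log x}.
\]
Both $Q$ and $y=\exp(x^{1/5})$ are $X^{o(1)}$, while $e^x=X^{1/2}$. So for
large $X$ we have
\begin{equation}\label{eq:room}
 Q+Qe^x+H<U/2,\qquad \sqrt x\le y<U/2.
\end{equation}

\medskip\noindent\textit{Sieving by the small primes.}
For each of the $Q$ integers $b\in(3U/2,\,3U/2+Q]$, consider the numbers
\begin{equation}\label{eq:shifts}
 b+j-2^n\qquad(1\le j\le H,\ 1\le n\le m).
\end{equation}
They lie between $U/2$ and $2U\le X=e^{2x}$. For a fixed pair $(j,n)$,
exactly $\varphi(Q)$ choices of $b$ make the number coprime to $Q$. We may
therefore choose $b$ so that the set $S$ of numbers~\eqref{eq:shifts}
coprime to $Q$ satisfies
\[
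 |S|\le Hm\frac{\varphi(Q)}Q\le12cx=\eta x.
\]

\medskip\noindent\textit{The block.}
Apply Lemma~\ref{lem:translate} to $Q$ and the elements of $S$, and put
$N=b+Qt$ with the resulting $t$. By~\eqref{eq:room},
\[
 3U/2<N,\qquad N+H<2U\le X.
\]
Let $1\le j\le H$. If $n>m$, then $N+j-2^n$ is negative. If $1\le n\le m$,
then $N+j-2^n=Qt+s$, where $s$ is one of the numbers~\eqref{eq:shifts}.
This integer has a prime factor at most $y$: the lemma provides one when
$s\in S$, and any prime dividing $(s,Q)$ will do when $s\notin S$. As
$Qt+s>U/2>y$, it is composite. Thus none of the $H$ integers
$N+1,\ldots,N+H$ lies in $\cR$, and $G_{\cR}(X)\ge H$.
\end{proof}

\section{Arbitrary bases}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
Keep $c,x,Q,H$ as in Section~\ref{sec:main}, and let $U=a^m$ be the power
of $a$ with $X/a^2<U\le X/a$. We still have $m\le3x$ and $2U\le X$, and
\eqref{eq:room} holds once $X$ is large in terms of $a$. Moreover,
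$a^n\le U$ for $n\le m$, and $a^n\ge2U$ for $n>m$. No other property of
the powers of two was used in Section~\ref{sec:main}, so the argument
there gives $G_{\cR_a}(X)\ge H$.
\end{proof}

\end{document}
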